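\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\def\vep{\varepsilon}
\def\sm{\setminus}
\def\I{\mathbb{I}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Locally path connected continua]{A construction of locally path connected continua with prescribed weak homotopy type and shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Shelah, the rationals are not the fundamental group of a metrizable locally path connected continuum. We show that no restriction of this kind survives for Hausdorff continua. With a convex variant of the topologist's sine curve, we realize every connected CW complex of nonmeasurable size, up to weak homotopy equivalence, by a locally path connected continuum. The continuum can also be given the shape of any connected finite polyhedron to which the complex maps surjectively on fundamental groups, and this condition is necessary. In particular, there are locally path connected continua with fundamental group $\mathbb{Q}$, and weakly contractible ones with the shape of $\mathbb{S}^2$.
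\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a Peano continuum is either finitely generated or has the cardinality of the continuum. This was conjectured by Mycielski and proved by Shelah \cite{Sh}, in a paper whose title asks whether the fundamental group of a space can be the rationals. Pawlikowski \cite{Pa} gave a proof without forcing. In the countable case the group is even finitely presented (see \cite{DV}), and Conner and Corson \cite{CC} proved the same dichotomy for the first homology group.

Without local connectedness the situation is different. Virk \cite{Vi} realized every countable group by a path connected compact metric space. Keesling and Rudyak \cite{KeR} realized every group of nonmeasurable cardinality by a compact Hausdorff space. Prze\'zdziecki \cite{Pr} showed that the space can be taken path connected, and that all groups are fundamental groups of compact Hausdorff spaces if and only if there is no measurable cardinal.

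These results leave open the case of spaces which satisfy all of Shelah's hypotheses except metrizability. Below, a \emph{continuum} is a compact connected Hausdorff space. Which groups, and more generally which weak homotopy types, belong to locally path connected continua? As far as we know, this has been undecided even for the group $\mathbb{Q}$.

We answer the question by means of oscillation, which also plays a role in a construction of Eda, Karimov and Repov\v{s} \cite{EKR}. Their space $SC(Z)$ is built over the topologist's sine curve lying in a square. The square keeps the space locally connected, but the oscillation of the curve still obstructs a contraction. We use oscillation to obstruct unwanted singular simplices, among them the infinite products of small loops on which Shelah's proof rests. Local path connectedness survives because our oscillation cannot be detected from any fixed finite set of coordinates.

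A cardinal is \emph{nonmeasurable} if every countably complete ultrafilter on a set of that size is principal. The cardinals $\aleph_0$, $2^{\aleph_0}$, $2^{2^{\aleph_0}},\dots$ are nonmeasurable. We prove the following two theorems.

\begin{thm}\label{thm:main1}
Let $L$ be a connected CW complex with a nonmeasurable number of cells, $M$ a connected finite polyhedron, and $f:L\to M$ a map which is surjective on fundamental groups. Then there are a locally path connected continuum $X$, a weak homotopy equivalence $j:L\to X$ and a shape equivalence $q:X\to M$ such that $q\circ j$ is homotopic to $f$.
\end{thm}

\begin{thm}\label{thm:main2}
Every shape equivalence from a locally path connected continuum to a finite polyhedron is surjective on fundamental groups.
\end{thm}

The second theorem is elementary, and it shows that the hypothesis on $f$ in the first is necessary. By Prze\'zdziecki's theorem, the hypothesis on the number of cells cannot be dropped if measurable cardinals exist. Taking a point for $M$, and then for $L$, gives the following.

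\begin{cor}\label{cor:main1}
Every connected CW complex with a nonmeasurable number of cells is weakly homotopy equivalent to a locally path connected continuum of trivial shape. In particular, every group of nonmeasurable cardinality, for example $\mathbb{Q}$, is the fundamental group of such a continuum.
\end{cor}

\begin{cor}\label{cor:main2}
Every simply connected finite polyhedron has the shape of a locally path connected continuum all of whose homotopy groups are trivial.
\end{cor}

Thus the Warsaw circle has a locally path connected analogue with the shape of $\mathbb{S}^n$ for every $n\ge2$, but not for $n=1$. Weakly contractible noncontractible Peano continua were constructed in \cite{KaR} and, in dimension three, in \cite{3D}. For standard facts of homotopy theory we use \cite{Ha}.

\section{Preliminaries}

We write $\I=[0,1]$ and $\mathbb{N}=\{1,2,\dots\}$. Compact spaces are Hausdorff. A map $q:X\to Y$ of compact spaces is a \emph{shape equivalence} if $q^*:[Y,Z]\to[X,Z]$ is bijective for every simplicial complex $Z$ with the CW topology.

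We use two forms of the gluing theorem for homotopy equivalences (see \cite[Section 7.5]{Br}).
\begin{itemize}
\item[(G1)] If $A$ is a subpolyhedron of a finite polyhedron $Y$ and $A\to Z$ is a homotopy equivalence, then so is $Y\to Y\cup_AZ$.
\item[(G2)] Let $Y\subset Y'$ be finite polyhedra with finite covers by subpolyhedra $Y_i\subset Y_i'$. If the inclusion is a homotopy equivalence on every intersection of members of the covers, then $Y\to Y'$ is a homotopy equivalence.
\end{itemize}
We also use that a sequence of distinct points of a compact space has a subsequence whose terms have pairwise disjoint open neighborhoods.

We first describe the sets which take the place of the turning points of the sine curve. Let $\mathcal C=\{0,1,2\}^{\mathbb{N}}$, regarded as a set, and let $J=\I^{\mathcal C}$ with the product topology. For $n\in\mathbb{N}$, consider the functions $z\in J$ whose value $z(c)$ depends only on the first $n$ digits of $c$. Let $D_n$ consist of those which satisfy, for every string $u$ of length $n-1$,
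\[
z(u0)+z(u1)+z(u2)\ \begin{cases}\le1&\text{if $n$ is even,}\\ \ge2&\text{if $n$ is odd.}\end{cases}
\]
Each $D_n$ is a nonempty compact convex subset of $J$.

\begin{lmm}\label{lmm:sine}
\begin{itemize}
\item[(1)] No sequence $(z_n)$ with $z_n\in D_n$ converges in $J$.
\item[(2)] For every finite $E\subset\mathcal C$, the projection $D_n\to\I^E$ is surjective for all large $n$.
\end{itemize}
\end{lmm}

\begin{proof}
(1) Choose the digits of $c\in\mathcal C$ one at a time, so that $z_n(c)\le1/3$ for even $n$ and $z_n(c)\ge2/3$ for odd $n$.

(2) For large $n$ the elements of $E$ have different initial strings of length $n-1$. Then at most one value is prescribed in each triple. Set all other values equal to $0$ if $n$ is even and to $1$ if $n$ is odd.
\end{proof}

The lemma is an instance of the known failure of selection theorems for convex sets in nonmetrizable spaces (compare \cite{CL}).

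Now let $P$ be a compact space and $\mathcal B$ a cover of $P$ by compact sets, which we call \emph{basic}.

\begin{dfn}
A compact subset of $P$ is \emph{tame} if finitely many basic sets cover it. A path is tame if its image is tame. A sequence $(x_n)$ in $P$ \emph{escapes} if there are open sets $O_n\ni x_n$ such that each basic set meets $O_n$ for only finitely many $n$.
\end{dfn}

Let $\Phi$ be the set of all sequences $\varphi=(\varphi_n)_{n\in\mathbb{N}}$ of continuous functions $P\to\I$ such that the sets $\{\varphi_n>0\}$ are pairwise disjoint and each basic set meets only finitely many of them. For $\varphi\in\Phi$ and $x\in P$, put
\[
F_\varphi(x)=\bigcap_{n\in\mathbb{N}}\bigl(\varphi_n(x)D_n+(1-\varphi_n(x))J\bigr).
\]
At most one term of this intersection differs from $J$. Define
\[
S=S(P,\mathcal B)=\{(x,z)\in P\times J^\Phi:\ z_\varphi\in F_\varphi(x)\text{ for all }\varphi\in\Phi\},
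\]
and let $p:S\to P$ be the projection. The fibre $S_x=\prod_\varphi F_\varphi(x)$ is nonempty and convex. For fixed $\varphi$ and $n$, the set of pairs $(x,w)$ with $w\in\varphi_n(x)D_n+(1-\varphi_n(x))J$ is a continuous image of $P\times D_n\times J$. Hence $S$ is closed in $P\times J^\Phi$, and so it is compact.

We regard $J^\Phi$ as the cube $\I^{\Phi\times\mathcal C}$. For a finite set $E\subset\Phi\times\mathcal C$, let $|z-z'|_E$ be the largest difference between the coordinates of $z$ and $z'$ indexed by $E$.

\section{Proof of Theorem 1.1}

In the first five lemmata, $P$ and $\mathcal B$ are arbitrary.

\begin{lmm}\label{lmm:nolift}
If $Q$ is a compact metric space and $g:Q\to S$ is continuous, then $p(g(Q))$ contains no escaping sequence.
\end{lmm}

\begin{proof}
Suppose that $x_n=p(g(a_n))$ escapes, with neighborhoods $O_n$. Since $\mathcal B$ covers $P$, no point occurs infinitely often among the $x_n$. After passing to a subsequence and shrinking the $O_n$, we may assume that $(a_n)$ converges and that the $O_n$ are pairwise disjoint.

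Choose $\varphi_n:P\to\I$ equal to $1$ at $x_n$ and to $0$ outside $O_n$. Then $\varphi=(\varphi_n)\in\Phi$ and $F_\varphi(x_n)=D_n$. The $\varphi$-coordinates of the points $g(a_n)$ converge, which contradicts Lemma \ref{lmm:sine}(1).
\end{proof}

\begin{lmm}\label{lmm:section}
For every $(x,z)\in S$ there is a function $s:P\to J^\Phi$, continuous on every tame set, such that $s(x)=z$ and $s(x')\in S_{x'}$ for all $x'\in P$. For every tame set $K$, the map $(\mathrm{id},s):K\to p^{-1}(K)$ is a homotopy equivalence.
\end{lmm}

\begin{proof}
Fix $\varphi\in\Phi$. By the definition of $F_\varphi(x)$ there are $w\in J$ and points $d_n\in D_n$ such that the function
\[
s_\varphi(x')=w+\sum_n\varphi_n(x')(d_n-w)
\]
takes the value $z_\varphi$ at $x$. We have $s_\varphi(x')\in F_\varphi(x')$ for all $x'$. On a tame set only finitely many $\varphi_n$ are not identically zero, so $s_\varphi$ is continuous there. Put $s=(s_\varphi)_{\varphi\in\Phi}$. Since the fibres are convex, the linear homotopy deforms $p^{-1}(K)$ onto the graph of $s|_K$.
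\end{proof}

\begin{lmm}\label{lmm:open}
Let $(x,z)\in S$, let $E\subset\Phi\times\mathcal C$ be finite and let $\vep>0$. Then for all $x'$ in some neighborhood of $x$ there is $z'\in S_{x'}$ with $|z'-z|_E<\vep$.
\end{lmm}

\begin{proof}
The fibres are products, so it suffices to treat one $\varphi$, with $E\subset\mathcal C$ and $z\in F_\varphi(x)$. If $\varphi_n(x)>0$ for some $n$, use the function $s_\varphi$ of the previous proof. It is continuous on the open set $\{\varphi_n>0\}$.

Suppose that all $\varphi_n$ vanish at $x$. By Lemma \ref{lmm:sine}(2) there are $n_0$ and points $d_n\in D_n$ such that $d_n$ agrees with $z$ on $E$ for $n\ge n_0$. Then $z'=z+\sum_n\varphi_n(x')(d_n-z)$ is as required whenever $\varphi_n(x')<\vep$ for all $n<n_0$.
\end{proof}

\begin{lmm}\label{lmm:lpc}
Suppose that $P$ has a base of open sets $N$ in which any two points can be joined by a tame path. Then $S$ is locally path connected.
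\end{lmm}

\begin{proof}
Take $(x,z)$, $E$ and $\vep$ as in Lemma \ref{lmm:open}, and let $G=\{z'\in J^\Phi:|z'-z|_E<\vep\}$. This set is open and convex. Let $N\ni x$ be a member of the base so small that $S_{x'}$ meets $G$ for all $x'\in N$. The sets $S\cap(N\times G)$ so obtained form a neighborhood base at $(x,z)$. We show that they are path connected.

Let $(x_0,z_0)$ and $(x_1,z_1)$ lie in such a set, and let $\gamma$ be a tame path in $N$ from $x_0$ to $x_1$. For each $t\in\I$, Lemma \ref{lmm:section} gives a lift of $\gamma$ to $S$ whose second coordinate lies in $G$ at time $t$, and hence near $t$. Combine finitely many of these lifts by a partition of unity on $\I$. By convexity, the result is a lift of $\gamma$ to $S\cap(N\times G)$. Its ends are joined to the given points by segments in $S_{x_0}\cap G$ and $S_{x_1}\cap G$.
\end{proof}

\begin{lmm}\label{lmm:shape}
The map $p:S\to P$ is a shape equivalence.
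\end{lmm}

\begin{proof}
Let $N$ be a neighborhood of $S$ in $P\times J^\Phi$. By compactness, $N$ contains a set
\[
N'=\{(x,z):|z-z'|_E<\vep\text{ for some }z'\in S_x\}
\]
with $E$ finite and $\vep>0$. The fibres of $N'$ over $P$ are convex. By Lemma \ref{lmm:open}, every point of $P$ has a neighborhood over which the graph of some constant function lies in $N'$. A partition of unity now gives a continuous section $r:P\to N'$. The linear homotopy joins the inclusion $S\to N$ to $r\circ p$ within $N$.

Let $Z$ be a simplicial complex. Every compact subset of $Z$ lies in a finite subcomplex, which is a Euclidean neighborhood retract. By the Tietze theorem, a map $g:S\to Z$ therefore extends to a map $\bar g$ on some neighborhood $N$. Then $g\simeq(\bar g\circ r)\circ p$, so $p^*$ is surjective.

Suppose that $g_0,g_1:P\to Z$ and $g_0\circ p\simeq g_1\circ p$. Extend the homotopy to $P\times J^\Phi\times\{0,1\}$ by $(x,z,i)\mapsto g_i(x)$. As before, it extends further over $N\times\I$ for some neighborhood $N$ of $S$. Composing with $r\times\mathrm{id}$ gives $g_0\simeq g_1$.
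\end{proof}

We now choose $P$ and $\mathcal B$ for the data of Theorem \ref{thm:main1}. Realize $M$ as a simplicial complex in a Euclidean space. Let $M'$ be its barycentric subdivision and $\Gamma$ the $1$-skeleton of $M'$.

\begin{lmm}\label{lmm:normal}
Up to homotopy equivalence over $M$, we may assume that:
\begin{itemize}
\item[(1)] $L$ is a simplicial complex whose vertex set $V$ has nonmeasurable cardinality;
\item[(2)] $f:L\to M'$ is simplicial; and
\item[(3)] $f$ restricts to a homotopy equivalence $\Gamma_0\to\Gamma$ on some finite subgraph $\Gamma_0$ of $L$.
\end{itemize}
\end{lmm}

\begin{proof}
A CW complex with $\kappa$ cells is homotopy equivalent to a simplicial complex with at most $\max(\kappa,\aleph_0)$ simplices, by the construction in \cite[Theorem 2C.5]{Ha}. Since $f$ is surjective on $\pi_1$ and $\Gamma$ is a connected graph, there is a map $g:\Gamma\to L$ such that $f\circ g$ is homotopic to the inclusion. We may take $g$ simplicial on a subdivision $\Gamma_0$ of $\Gamma$.

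Replace $L$ by the simplicial mapping cylinder of $g$. By homotopy extension we may assume that $f$ is the inclusion on its end $\Gamma_0$. By the general simplicial approximation theorem \cite[Theorem 16.5]{Mu}, $f$ has a simplicial approximation from a subdivision of $L$ to $M'$. It sends each point into the smallest simplex containing its old image. Its restriction to $\Gamma_0$ is therefore a map into $\Gamma$ homotopic to the identity.
\end{proof}

By attaching trees to $\Gamma_0$, extend it to a subgraph $T$ of $L$ which contains $V$ and deformation retracts to $\Gamma_0$.

For a simplex $\tau$ of $M$ and $\eta>0$, let $\tau^\eta$ be the set of points of $\tau$ all of whose barycentric coordinates in $\tau$ are at least $\eta$. Put
\[
U^\eta=\bigcup_{\tau\subseteq\tau'}\operatorname{conv}(\tau^\eta\cup\tau'^{\,\eta}),
\]
where $\tau$ and $\tau'$ range over the simplices of $M$. These compact polyhedra increase as $\eta$ decreases, and their union is $M$.

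\begin{lmm}\label{lmm:graph}
If $\eta\le1/(\dim M+1)$, then $\Gamma\subset U^\eta$ and the inclusion is a homotopy equivalence.
\end{lmm}

\begin{proof}
We may assume that $M$ is not a point. Each $\tau^\eta$ contains the barycenter of $\tau$. The edges of $\Gamma$ correspond to the pairs $\tau\subsetneq\tau'$, and each edge lies in the convex set $\operatorname{conv}(\tau^\eta\cup\tau'^{\,\eta})$. This set is contained in the union of the interiors of $\tau$ and $\tau'$. Hence a family of these convex sets has a common point exactly when the corresponding edges have a common vertex. In that case both intersections are contractible. Apply (G2).
\end{proof}

Let $\beta V$ be the Stone--\v{C}ech compactification of the discrete set $V$. The use of this compactification, and with it the role of measurable cardinals, goes back to \cite{KeR} and \cite{Pr}. Let $W$ be the compact convex space of Radon probability measures on $\beta V$, with the weak$^*$ topology. The set $\{\mu:\mu(G)>0\}$ is open when $G\subset\beta V$ is open, and $\mu\mapsto\mu(G)$ is continuous when $G$ is clopen.

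Since $f$ takes finitely many values on $V$, it extends continuously to $\beta V$. Integration gives a continuous affine map $\hat f$ from $W$ to the Euclidean space containing $M$. A point of $L$ is a measure $\mu$ supported on the vertex set of a simplex. We identify it with the point $(\hat f(\mu),\mu)$ of $Y=M\times W$. This embeds every finite subcomplex of $L$ in $Y$.

For $v\in V$, the point $f(v)$ is the barycenter of a simplex $\tau_v$ of $M$. Order $V$ linearly so that $v<v'$ whenever $\dim\tau_v>\dim\tau_{v'}$. For a simplex $\sigma$ of $L$, let $v_\sigma$ be its least vertex, and for $0<\delta\le1$ put
\[
\sigma_\delta=\{\mu\in\sigma:\mu(v_\sigma)\ge\delta\}.
\]
For every vertex $v$ of $\sigma$, the simplex $\tau_v$ is a face of $\tau_{v_\sigma}$. It follows that
\begin{equation}\label{eq:core}
f(\sigma_\delta)\subset U^{\delta/(\dim M+1)}.
\end{equation}

Let $P=Y\times\I=M\times W\times\I$, and let $\mathcal B$ consist of the following sets:
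\begin{itemize}
\item[(a)] $R^\eta=U^\eta\times W\times[\eta,1]$, for $0<\eta\le1$;
\item[(b)] $\{y\}\times\I$, for $y\in Y$;
\item[(c)] $\sigma\times\{0\}$ and $\sigma_\delta\times\I$, for simplices $\sigma$ of $L$ and $0<\delta\le1$;
\item[(d)] $\sigma\times\I$, for edges $\sigma$ of $T$.
\end{itemize}
We say that the sets in (c) and (d) \emph{belong to} $\sigma$.

\begin{lmm}\label{lmm:paths}
$P$ has a base of open sets in which any two points can be joined by a tame path.
\end{lmm}

\begin{proof}
A point $(m,\mu,t)$ has arbitrarily small open neighborhoods $N_1\times N_2\times N_3$, where $N_2$ is convex, $N_3$ is an interval, and $N_1$ is star-shaped about $m$ and meets only simplices of $M$ which contain $m$. Let $(m',\mu',t')$ lie in such a neighborhood, and choose $t''>0$ in $N_3$. Move both points vertically to the level $t''$, along sets of type (b), and join them there by a segment. The smallest simplex containing $m$ is a face of the smallest simplex containing $m'$. Hence this segment lies in $R^\eta$ for small $\eta$.
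\end{proof}

\begin{lmm}\label{lmm:escape}
Every compact set $K\subset P$ which is not tame contains an escaping sequence.
\end{lmm}

\begin{proof}
We choose points $x_k=(y_k,t_k)=(m_k,\mu_k,t_k)\in K$ and finite sets $E_k\subset\beta V$ recursively, starting with $E_1=\emptyset$. As $K$ is not tame, we can take $x_k$ outside the following finitely many basic sets:
\begin{itemize}
\item[--] $R^{1/k}$, and $\{y_i\}\times\I$ for $i<k$;
\item[--] the sets (c) with $\delta=1/k$ and the sets (d), for all $\sigma$ with vertices in $E_k$.
\end{itemize}
If $\supp\mu_k\not\subset E_k$, choose $c_k\in\supp\mu_k\sm E_k$ and put $E_{k+1}=E_k\cup\{c_k\}$. Otherwise put $E_{k+1}=E_k$.

We shall find a subsequence, and neighborhoods $O_k$ of its terms, such that each set of type (c) or (d) meets only finitely many $O_k$. This is enough. Removing $R^{1/k}$ from $O_k$ deals with type (a). Since the $y_k$ are distinct, we can then pass to a further subsequence and make the projections of the $O_k$ to $Y$ pairwise disjoint, which deals with type (b).

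\smallskip
\noindent Case 1. The point $c_k$ is defined for infinitely many $k$. These points are distinct, so along a subsequence they have pairwise disjoint open neighborhoods $G_k$ in $\beta V$. Define $O_k$ by the condition $\mu(G_k)>0$. The vertex set of a simplex meets only finitely many $G_k$, so these neighborhoods have the required property.

\smallskip
\noindent Case 2. The sets $E_k$ are eventually constant. Then along a subsequence all $\mu_k$ have the same finite support $E$, and $E\subset E_k$.

Suppose first that $E$ contains a point $c\in\beta V\sm V$. By nonmeasurability, the ultrafilter $c$ contains a decreasing sequence of sets $V_k$ with empty intersection. Their closures $G_k$ are clopen neighborhoods of $c$, and we define $O_k$ as in Case 1.

Now suppose that $E\subset V$. Let $O$ be the open subset of $P$ on which $\mu(v)>0$ for all $v\in E$. A set belonging to $\sigma$ can meet $O$ only if all elements of $E$ are vertices of $\sigma$. If $E$ does not span a simplex of $L$, take $O_k=O$. If $m_k\ne\hat f(\mu_k)$ for infinitely many $k$, use the open set given by $m\ne\hat f(\mu)$, which misses all sets of types (c) and (d).

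In the remaining case $E$ spans a simplex $\rho$, and we may assume that $y_k\in\rho$ for all $k$. By the choice of $x_k$, the simplex $\rho$ is not an edge of $T$, and
\[
t_k>0,\qquad \mu_k(v_\rho)<1/k.
\]
In particular $\rho$ is not a vertex, so $O$ meets no set of type (d). Put
\[
O_k=O\cap\{t>0\}\cap\{\mu(E\sm\{v_\rho\})>1-1/k\}.
\]
This neighborhood of $x_k$ misses every $\sigma\times\{0\}$. If $\rho$ is a face of $\sigma$, then $v_\sigma\notin E\sm\{v_\rho\}$. Therefore $\sigma_\delta\times\I$ misses $O_k$ as soon as $1/k\le\delta$.
\end{proof}

\begin{lmm}\label{lmm:cofinal}
Given a tame set and a finite subcomplex of $L$, there are a tame set $K$ containing the former and a finite subcomplex $L_0$ containing the latter, such that $L_0\times\{0\}\subset K$ and this inclusion is a homotopy equivalence.
\end{lmm}

\begin{proof}
Consider finite subcomplexes $L_0\supset\Gamma_0$ for which $T_0=T\cap L_0$ is connected. Every finite subcomplex lies in one of these, and $T_0$ deformation retracts to $\Gamma_0$. For $0<\delta\le1$ put
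\[
A=T_0\cup\bigcup_{\sigma\subset L_0}\sigma_\delta .
\]
Let $H$ be a finite subset of $Y\sm L$. By \eqref{eq:core} and Lemma \ref{lmm:graph}, for all small $\eta$ we have $A\cup H\subset U^\eta\times W$. For such $\eta\le1/(\dim M+1)$, define
\[
K^+=R^\eta\cup\bigl((A\cup H)\times\I\bigr),\qquad K=K^+\cup(L_0\times\{0\}).
\]
The set $K$ is tame. Every point of $L$ lies in some $\sigma_\delta$, so any finite union of basic sets is contained in a set of this form.

We claim that $T_0\to A$ is a homotopy equivalence. For a vertex $v$ of $L_0$, let $A_v$ be the union of the sets $\sigma_\delta$ with $\sigma\subset L_0$ and $v_\sigma=v$. The polyhedra $A_v$ are pairwise disjoint, because $v$ is the least element of the support of every point of $A_v$. Both $A_v$ and $A_v\cap T_0$ are star-shaped about $v$. Thus $A_v$ strongly deformation retracts to $A_v\cap T_0$, which proves the claim.

Increasing the coordinate $t$ deforms $K^+$ onto $U^\eta\times W\times\{1\}$. Hence the projection $K^+\to U^\eta$ is a homotopy equivalence. Its restriction to $T_0\times\{0\}$ is $f:T_0\to\Gamma\subset U^\eta$, which is a homotopy equivalence by Lemmata \ref{lmm:normal} and \ref{lmm:graph}. Therefore $A\times\{0\}\to K^+$ is a homotopy equivalence. Since $K^+\cap(L_0\times\{0\})=A\times\{0\}$, the lemma follows from (G1).
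\end{proof}

{\it Proof of\/} Theorem~\ref{thm:main1}.
Let $X=S(P,\mathcal B)$. This space is compact, and it is locally path connected by Lemmata \ref{lmm:lpc} and \ref{lmm:paths}. Let $q:X\to M$ be the composition of $p$ with the projection $P\to M$. Since $W\times\I$ is contractible, Lemma \ref{lmm:shape} shows that $q$ is a shape equivalence.

Fix a function $s$ as in Lemma \ref{lmm:section}, and define $j:L\to X$ by
\[
j(y)=\bigl((y,0),s(y,0)\bigr).
\]
The map $j$ is continuous on every simplex, and hence on $L$. Clearly $q\circ j=f$.

Let $k\ge0$, and let $a:\partial D^k\to L$ and $g:D^k\to X$ be maps, where $D^k$ is the $k$-ball and $g|_{\partial D^k}=j\circ a$. By Lemmata \ref{lmm:nolift} and \ref{lmm:escape}, the set $p(g(D^k))$ is tame. Choose $K$ and $L_0$ as in Lemma \ref{lmm:cofinal}, with $g(D^k)\subset p^{-1}(K)$ and $a(\partial D^k)\subset L_0$. By Lemma \ref{lmm:section}, the map $j:L_0\to p^{-1}(K)$ is a homotopy equivalence. So $a$ extends to a map $\bar a:D^k\to L_0$ such that $j\circ\bar a$ is homotopic to $g$ relative to $\partial D^k$.

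Thus $j$ is a weak homotopy equivalence. In particular $X$ is path connected, and so it is a continuum.
\qed

\section{Proof of Theorem 1.2}

Let $q:X\to M$ be a shape equivalence from a locally path connected continuum to a finite polyhedron. Then $X$ is path connected and $M$ is connected. Let $c:\widetilde M\to M$ be the connected covering which corresponds to the subgroup $q_*\pi_1(X)$. Since $X$ is locally path connected, $q$ lifts to a map $\tilde q:X\to\widetilde M$.

The space $\widetilde M$ is a simplicial complex, so there is a map $r:M\to\widetilde M$ with $r\circ q\simeq\tilde q$. Then $c\circ r\circ q\simeq q$, and the injectivity of $q^*$ gives $c\circ r\simeq\mathrm{id}_M$. Hence $c$ is surjective on fundamental groups, which means that $q_*\pi_1(X)=\pi_1(M)$.
\qed

\begin{rmk}
If $L$ is countable, then $P$ has weight at most $2^{\aleph_0}$ and $|\Phi|\le2^{\aleph_0}$. So the continuum $X$ has weight at most $2^{\aleph_0}$. By Shelah's theorem it cannot in general be metrizable. Our method does not decide whether the continua of Corollary \ref{cor:main2} can be metrizable, because it depends on Lemma \ref{lmm:sine}, and in a metrizable cube the two assertions of that lemma are incompatible.
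\end{rmk}

\end{document}
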